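# Optimal geometric stability of sharp Caffarelli–Kohn–Nirenberg inequalities under nonnegative Ricci curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Kristály and Nguyen proved that a manifold with $\mathrm{Ric}\ge0$ is Euclidean if it supports one of a family of Caffarelli–Kohn–Nirenberg inequalities with the Euclidean constant. We prove the quantitative form of this theorem, with optimal order, in their whole parameter range. The largest loss in the constant over all base points is comparable to $1-\theta$, where $\theta$ is the asymptotic volume ratio. One base point does not suffice, and we find the optimal volume growth that it forces. At the Hardy endpoint the loss is comparable to $(1-\theta)^2$.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian $n$-manifold with $n\ge2$ and $\mathrm{Ric}\ge0$. Let $V_x(\rho)=\operatorname{vol}B_\rho(x)$, let $\omega$ be the volume of the Euclidean unit ball, and put
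$$\theta=\lim_{\rho\to\infty}\frac{V_x(\rho)}{\omega\rho^n}\in[0,1],\qquad \eta=1-\theta .$$

Fix $p>1$, $r>0$ with $r\ne1$, and $\alpha,\beta\in\mathbb R$. Put
$$p'=\tfrac p{p-1},\quad q=p'(r-1),\quad s=1+\alpha+\tfrac\beta{p'},\quad \tau=s-\beta,$$
and, if $r\ne p$, put $\sigma=n-\beta+\tau\frac{p(r-1)}{p-r}$. Our $s$ is $\gamma r$ in [N]. Assume $\alpha p<n$, $\beta<n$, $s<n$, and one of the five conditions of [N, Theorem 1.1]:

| | Condition | Extremal profile $U(t)$ |
|---|---|---|
| (i) | $r>p,\ \sigma<0$ | $(1+t^\tau)^{(p-1)/(p-r)}$ |
| (ii) | $r<p,\ \tau>0$ | $(1-t^\tau)_+^{(p-1)/(p-r)}$ |
| (iii) | $r<p,\ \tau=0$ | $(-\log t)_+^{(p-1)/(p-r)}$ |
| (iv) | $r<p,\ \tau<0,\ \sigma>0$ | $(t^\tau-1)_+^{(p-1)/(p-r)}$ |
| (v) | $r=p,\ \tau>0$ | $\exp(-t^\tau)$ |

Set $\kappa=\sigma$ in case (iv), and $\kappa=n-s$ otherwise.

For $x\in M$ write $d=d(x,\cdot)$. Let $K(M,x)$ be the largest $K\ge0$ such that
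$$\frac Kr\int_M\frac{|f|^r}{d^{s}}\le\Big(\int_M\frac{|\nabla f|^p}{d^{\alpha p}}\Big)^{1/p}\Big(\int_{\{f\neq0\}}\frac{|f|^{q}}{d^{\beta}}\Big)^{1/p'}\tag{1}$$
for all bounded, compactly supported $f\in W^{1,p}(M)$ that are constant near $x$. For $r>1$, approximation shows that $C_c^\infty(M)$ gives the same constant. For $r<1$ we use this class because $U$ is not Lipschitz at the edge of its support.

The Euclidean value of $K$ is $n-s$. Define the **deficits**
$$\varepsilon(M,x)=n-s-K(M,x),\qquad \varepsilon(M)=\sup_{x\in M}\varepsilon(M,x).$$
The Heisenberg uncertainty principle is the case $p=r=2$, $\alpha=0$, $\beta=-2$, where $s=0$ and $\kappa=n$.

### Previous results

**Rigidity.** If $\varepsilon(M,x)=0$, then $M=\mathbb R^n$. This is due to Xia [X] in case (i), Kristály [K1] for the uncertainty principle, and Nguyen [N, Theorems 1.6 and 1.8] in cases (ii)–(v). There are Finsler versions [HKZ] and metric measure versions [HX, XZ]. These rigidity theorems all assume the exact Euclidean constant. Xu and Zhang [XZ] also derive a reverse volume comparison on general spaces from an infinite sequence of inequalities.

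**Non-sharp constants.** For Sobolev-type inequalities, a non-sharp constant bounds $\theta$ from below [dCX, BK, K2]. Those arguments use the fact that the inequality changes when the measure is multiplied by a constant. Inequality (1) does not change, so they give no such bound here.

**Inequalities from volume growth.** Symmetrization gives Hardy's inequality with constant $\theta^{2/n}(n-2)^2/4$ [KMM]. It also gives the uncertainty principle and some other weighted inequalities with constants depending on $\theta$ [DLL].

### New results

Unless stated otherwise, $c,C>0$ depend only on $n,p,r,\alpha,\beta$.

**Theorem A.** In each of the cases (i)–(v),
$$c\,(1-\theta)\le\varepsilon(M)\le C\,(1-\theta).$$
In particular, there is $\varepsilon_0>0$, depending only on the parameters, such that $\varepsilon(M)\le\varepsilon_0$ implies that $M$ is diffeomorphic to $\mathbb R^n$.

The lower bound is the main result. The upper bound shows that its order is optimal on every manifold. For the uncertainty principle the upper bound already follows from symmetrization; we prove it for all the weights.

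**Theorem B.**

1. Always $\varepsilon(M,x)\ge0$, with equality only if $M=\mathbb R^n$. If $\varepsilon(M,x)\le\varepsilon<\min\{n,\kappa\}$, then $V_x(R)\ge c_\varepsilon(R/\rho)^{n-\varepsilon}V_x(\rho)$ for $0<\rho<R$.
2. For each $\varepsilon\in(0,n-1]$ there is $(M,x)$ with nonnegative sectional curvature, $\varepsilon(M,x)\le\varepsilon$, and $V_x(R)\asymp R^{n-\varepsilon}$ as $R\to\infty$. So the exponent in part 1 is optimal for these $\varepsilon$, and Theorem A fails for a single base point.
3. If $\varepsilon(M)<\min\{1,\kappa\}$, then $\theta>0$. If $s\ge0$, then $\varepsilon(\mathbb R^{n-1}\times S^1)\le1$. So this threshold is optimal when $s\ge0$ and $\kappa\ge1$.

The geometric core of Theorem A is the following self-improvement of a reverse Bishop–Gromov inequality.

**Theorem C.** Let $\delta\ge0$. If $\rho\mapsto V_x(\rho)/\rho^{n-\delta}$ is nondecreasing for every $x\in M$, then $\theta\ge1-C(n)\delta$.

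Hardy's inequality is the endpoint $p=r=2$, $\alpha=0$, $\tau=0$, which (i)–(v) exclude. There the exponent changes.

**Theorem D.** Let $n\ge3$. Let $\mathsf H(M)$ be the largest constant such that $\int|\nabla u|^2\ge\mathsf H(M)\int u^2/d(x,\cdot)^2$ for all $x\in M$ and $u\in C_c^\infty(M)$. Then
$$c(n)(1-\theta)^2\le\frac{(n-2)^2}4-\mathsf H(M)\le C(n)(1-\theta)^2 .$$

In particular, the constant $\theta^{2/n}(n-2)^2/4$ is never sharp when $\theta<1$ is close to $1$.

The constants in our lower bounds are not explicit, because Lemma 1 uses compactness.

## 2. Comparison geometry

Fix $x$. In polar coordinates the volume element is $J(\xi,t)t^{n-1}dt\,d\xi$, where we set $J=0$ from the cut point on. By Bishop's theorem, $J$ is nonincreasing in $t$, with $J(\xi,0)=1$.

Let $j(t)$ be the mean of $J(\cdot,t)$, and let $\nu=-dj$. This is a nonnegative measure on $(0,\infty)$ of mass $\eta$. Put
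$$\vartheta(\rho)=\frac{V_x(\rho)}{\omega\rho^n}=n\int_0^1t^{n-1}j(\rho t)\,dt.$$
By Fubini's theorem,
$$\vartheta(\rho)-j(\rho)=\int_{(0,\rho]}(\ell/\rho)^n\,d\nu(\ell).\tag{2}$$
The function $V_x(\rho)/\rho^{n-\delta}$ is nondecreasing if and only if
$$n(\vartheta-j)\le\delta\vartheta.\tag{3}$$

By Laplacian comparison, $\mu=2n\operatorname{vol}-\Delta d^2$ is a nonnegative Radon measure. For compactly supported Lipschitz $\varphi$,
$$\int\varphi\,d\mu=2n\int\varphi+\int\langle\nabla\varphi,\nabla d^2\rangle.\tag{4}$$
Taking $\varphi=\chi(d)$ gives
$$\int\chi(d)\,d\mu=2n\omega\int(t^n\chi)'j\,dt=2n\omega\int t^n\chi\,d\nu.\tag{5}$$
In particular, $\mu(\overline B_\rho(x))=2n\omega\rho^n(\vartheta-j)(\rho)$.

**Lemma 1.** Let $m>n-1$ and $c_0>0$. If $V_x(R)\ge c_0(R/\rho)^mV_x(\rho)$ for all $x$ and all $0<\rho<R$, then $\theta\ge\theta_0(n,m,c_0)>0$.

*Proof.* Otherwise, after rescaling, there are such manifolds $(M_i,x_i)$ with $V_{x_i}(1)\to0$. With the measures $\operatorname{vol}/V_{x_i}(1)$, a subsequence converges in the pointed measured Gromov–Hausdorff sense to some $(Y,y,\mathfrak m)$.

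We have $\mathfrak m(\overline B_1(y))\ge1$. The hypothesis and volume doubling give $\mathfrak m(B_\rho(z))\le C\rho^m$ for $z\in\overline B_1(y)$ and $\rho\le1$. Hence $\dim_HY\ge m$. But a collapsed limit of $n$-manifolds with a uniform lower Ricci bound has Hausdorff dimension at most $n-1$ [CC, Theorem 3.1]. ∎

Let $D_x(\rho)=\omega\rho^n-V_x(\rho)$. It is nonnegative and nondecreasing in $\rho$.

**Lemma 2.** For all $o,z\in M$ and $\rho>0$, we have $D_z(\rho+d(o,z))\ge D_o(\rho)$.

*Proof.* Let $\gamma$ be a unit-speed minimizing geodesic from $o$ to $z$. Let $\psi$ be smooth and nonincreasing on $\mathbb R$, and zero near $+\infty$. Put
$$F(a)=\int_M\psi\big(d(\gamma(a),y)-a\big)\,dy,\qquad F_0(a)=\int_{\mathbb R^n}\psi(|v|-a)\,dv.$$
Cut loci are null sets. So first variation and dominated convergence give, in polar coordinates at $\gamma(a)$,
$$F'(a)=\iint|\psi'(t-a)|\,\big(1+\langle\gamma'(a),\xi\rangle\big)\,J\,t^{n-1}dt\,d\xi\le F_0'(a).$$
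Here we used that $J\le1$, and that $1+\langle\gamma',\xi\rangle$ is nonnegative with mean $1$. Thus $F_0-F$ is nondecreasing. Now let $\psi$ increase to $\mathbf 1_{(-\infty,\rho)}$. ∎

## 3. The inequality at one base point

As in [L, X, K1, N], we test (1) with the Euclidean extremals.

**Proposition 3.** We have $\varepsilon(M,x)\ge0$, with equality only for $\mathbb R^n$. Fix $\bar\varepsilon<\min\{n,\kappa\}$. If $\varepsilon(M,x)\le\varepsilon\le\bar\varepsilon$, then, with constants depending also on $\bar\varepsilon$,
$$\vartheta(R)\ge c\,(R/\rho)^{-\varepsilon}\vartheta(\rho)\quad(\rho<R),\qquad \vartheta-j\le C\varepsilon\,\vartheta.$$

*Proof.* Let $w$ be the multiple of $U^rt^{n-s}$ with $\int_0^\infty w\,dt/t=1$. From the table, $w$ is continuous, positive on $(0,1)$, and decays at least like a power at infinity. At $0$ it is comparable to $t^\kappa$, up to a logarithmic factor in case (iii). Put
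$$\Phi(\rho)=\int_0^\infty w(t)j(\rho t)\frac{dt}t .$$

On $\{U>0\}$, the function $-U'$ is a positive multiple of $t^{\tau-1}U^{(r-1)/(p-1)}$. Therefore
$$|U'|^pt^{-\alpha p},\qquad U^qt^{-\beta},\qquad -(U^r)'t^{1-s}$$
are proportional there. They are integrable against $t^{n-1}dt$, because
$$\int-(U^r)'t^{n-s}dt=(n-s)\int U^rt^{n-s-1}dt<\infty.$$

Insert $\big(U(\max\{d/\rho,\lambda\})-U(1/\lambda)\big)_+$ into (1) and let $\lambda\to0$. The integrals converge by monotone convergence. The exception is the last integral when $q<0$, where the part over $B_{\lambda\rho}(x)$ tends to zero because $\beta<n$. By the proportionality above, we obtain
$$K(M,x)\int U^rt^{n-s-1}j(\rho t)\,dt\le\int-(U^r)'t^{n-s}j(\rho t)\,dt.$$
Equivalently, $\int w'(t)j(\rho t)\,dt\le\varepsilon(M,x)\Phi(\rho)$. Integrating by parts gives the inequality in
$$-\rho\Phi'(\rho)=\int w(\ell/\rho)\,d\nu(\ell)\le\varepsilon(M,x)\,\Phi(\rho).\tag{6}$$
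The equality follows by differentiating $\Phi(\rho)=1-\int\big(\int_{\ell/\rho}^\infty w\,dt/t\big)\,d\nu(\ell)$.

Thus $\varepsilon(M,x)\ge0$. Equality forces $\nu=0$, and then $M=\mathbb R^n$ by Bishop–Gromov rigidity.

By (6), $\Phi$ is nonincreasing and $\rho^\varepsilon\Phi$ is nondecreasing. Since $j$ is nonincreasing, $j\le C\Phi$. Hence
$$j(t\rho)\le Ct^{-\bar\varepsilon}\Phi(\rho)\qquad(0<t\le1).$$
As $\bar\varepsilon<n$, this gives $\vartheta\le C\Phi$. For $0<\lambda<1$ it also gives
$$\Phi(\rho)\le j(\lambda\rho)+C\Phi(\rho)\int_0^\lambda w\,t^{-1-\bar\varepsilon}dt.$$
As $\bar\varepsilon<\kappa$, we can fix $\lambda$ so that the last term is at most $\Phi(\rho)/2$. Then $\Phi(\rho)\le2\vartheta(\lambda\rho)\le2\lambda^{-n}\vartheta(\rho)$. So $\Phi\asymp\vartheta$, which proves the first estimate.

Finally, $w\ge c$ on $[\frac14,\frac12]$, so (6) at scale $2\rho$ gives $\nu([\rho/2,\rho])\le C\varepsilon\Phi(\rho)$. By (2),
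$$(\vartheta-j)(\rho)\le C\varepsilon\sum_{i\ge0}2^{-in}\Phi(2^{-i}\rho)\le C\varepsilon\Phi(\rho)\le C\varepsilon\vartheta(\rho).\qquad∎$$

## 4. Proof of Theorem C

We may assume that $\delta$ is positive and smaller than a dimensional constant. Lemma 1 then gives $\theta\ge\theta_0(n)$. In this section all constants depend only on $n$.

We use the Nash entropy [Ni] and its heat equation in the base point. That equation comes from Bamler's work on Ricci flow [Ba], and was recently applied to volume growth by Ge [G] and Kong–Zhu [KZ]. For Ricci flows, Chow and Koirala [CK] build splitting maps from the heat-kernel score and relate small Fisher deficit to small entropy. What we need is a linear estimate, Proposition 4.

### 4.1. The entropy

Let $H=H(x,y,t)$ be the kernel of $P_t=e^{t\Delta}$, and let $H^0=(4\pi t)^{-n/2}e^{-d^2/4t}$ with $d=d(x,y)$. We use the standard facts [CY, LY]
$$H^0\le H\le Ct^{-n/2}e^{-d^2/5t},\qquad\int H\,dy=1,\qquad\int d^2H\,dy\le2nt,\tag{7}$$
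and the integrated Li–Yau inequality
$$\mathcal I:=\int\frac{|\nabla_yH|^2}H\,dy\le\frac n{2t}.$$

By local parabolic estimates, the $(x,t)$-derivatives of $H$ are $O(e^{-d^2/6t})$, locally uniformly in $(x,t)$. Together with (7), this justifies the differentiations under the integral below. The integrations by parts in $y$ are justified by cutoffs, (7), and $\mathcal I<\infty$.

Define
$$S(x,t)=\int H\log H\,dy+\frac n2\log(4\pi t)+\frac n2,$$
$$G(x,t)=2t\int\frac{\nabla_xH\otimes\nabla_xH}H\,dy,\qquad E=n-\operatorname{tr}G.$$
The reverse Poincaré inequality $2t|\nabla P_t\varphi|^2\le P_t\varphi^2-(P_t\varphi)^2$ [BGL, Theorem 4.7.2] gives $0\le G\le\mathrm{Id}$ by duality. Thus $0\le E\le n$.

Since $(\partial_t-\Delta)(H\log H)=-|\nabla H|^2/H$ in either variable,
$$(\partial_t-\Delta_x)S=\frac E{2t},\qquad 2t\,\partial_tS=n-2t\mathcal I\ge0.\tag{8}$$

Put $\Theta(x,t)=\int H^0dy$, and write
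$$S=\int H\log\frac H{H^0}+\Big(\frac n2-\int\frac{d^2}{4t}H\Big).$$
Jensen's inequality and (7) give
$$0\le1-\Theta\le-\log\Theta\le S\le\Lambda=\Lambda(n).\tag{9}$$

Moreover, $S\to0$ locally uniformly as $t\to0$. Indeed, the bracket is at most $\frac n2-\int\frac{d^2}{4t}H^0$, which tends to $0$. Also $H\log(H/H^0)\le C(H-H^0)(1+d^2/t)$. By Cauchy–Schwarz its integral is at most $C(1-\Theta)^{1/2}$, which tends to $0$.

### 4.2. A linear estimate

**Proposition 4.** If $E(z,2T)\le\frac12$, then $S(z,T)\le(4+112\Lambda)\,E(z,2T)$.

*Proof.* For $\varphi\in C_c^\infty(M;\mathbb R^n)$ put $u_t=P_t\varphi$, and define the matrices
$$A_t^{ij}=\langle\nabla u_t^i,\nabla u_t^j\rangle,\qquad\Gamma_t^{ij}=\langle\nabla^2u^i_t,\nabla^2u^j_t\rangle+\mathrm{Ric}(\nabla u^i_t,\nabla u^j_t).$$
Let $Q_t=\operatorname{tr}\Gamma_t$. Both $u$ and $A$ are bounded, and $\Gamma\ge0$. We have $(\Delta-\partial_t)|u|^2=2\operatorname{tr}A$ and, by Bochner's formula, $(\Delta-\partial_t)A=2\Gamma$.

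Apply Itô's formula to $|u|^2$ and to $\operatorname{tr}A$, with localization and monotone convergence. For $a\ge0$ this gives
$$P_t|u_a|^2-|u_{a+t}|^2=2t\operatorname{tr}A_{a+t}+4\int_0^tb\,P_{t-b}Q_{a+b}\,db.\tag{10}$$

Under the probability measure $H(x,y,t)\,dy$, the score $Y=\nabla_x\log H$ has mean zero and covariance $G/2t$. Also, the differential of $P_t\psi$ at $x$ is $\int\psi\otimes Y\,H\,dy$.

*Step 1: choice of $\varphi$.* At $(z,2T)$ we have $G\ge\frac12\mathrm{Id}$, so $\operatorname{tr}G^{-1}-n\le2E(z,2T)$. The map $\psi=4TG^{-1}Y$ satisfies $\int\psi\otimes Y\,H=\mathrm{Id}$ and has variance $4T\operatorname{tr}G^{-1}$.

Fix $D>2E(z,2T)$. Approximate $\psi$ in $L^2(H\,dy)$ by a test map, and compose with a matrix close to $\mathrm{Id}$. This produces $\varphi$ with $A_{2T}(z)=\mathrm{Id}$ and variance at most $4T(n+D)$. Put $k(b)=P_{2T-b}Q_b(z)$. Then (10), with $a=0$ and $t=2T$, gives
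$$\int_T^{2T}k(b)\,db\le D.\tag{11}$$

*Step 2: a bound for $E$ where $A$ is nondegenerate.* Suppose $A_{T+t}(x)\ge\frac12\mathrm{Id}$. Let $B$ be the differential of $u_{T+t}$ at $x$, so that $BB^{\mathsf T}=A_{T+t}(x)$. Since $B=\int u_T\otimes Y\,H$ is invertible, so is $G=G(x,t)$.

Project $u_T$ onto the span of the components of $Y$ (the Cramér–Rao inequality). This shows that its variance is at least $2t\operatorname{tr}(BG^{-1}B^{\mathsf T})$. Furthermore,
$$\operatorname{tr}\big(B(G^{-1}-\mathrm{Id})B^{\mathsf T}\big)\ge\tfrac12\operatorname{tr}(G^{-1}-\mathrm{Id})\ge\tfrac12E(x,t).$$
So (10), with $a=T$, yields
$$E(x,t)\le\frac4t\int_0^tb\,P_{t-b}Q_{T+b}(x)\,db.\tag{12}$$

*Step 3: degeneration is unlikely.* Let $X_h$ be Brownian motion with generator $\Delta$, started at $z$. Let $\zeta$ be the first $h\in[0,T]$ at which $|A_{2T-h}(X_h)-\mathrm{Id}|=\frac12$ in Hilbert–Schmidt norm. Set $\zeta=\infty$ if there is none.

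Where $|A-\mathrm{Id}|\le\frac12$ we have $|\nabla A|^2\le4\|A\|_{\rm op}Q\le6Q$. Hence, on this set,
$$(\Delta-\partial_t)|A-\mathrm{Id}|^2=2|\nabla A|^2+4\langle A-\mathrm{Id},\Gamma\rangle\le14Q.$$
Optional stopping and (11) give $\frac14\mathbb P(\zeta\le T)\le14D$.

*Step 4: conclusion.* For $h<T$, Itô's formula and (8) give
$$S(z,T)=\mathbb E\,S(X_{\zeta\wedge h},T-\zeta\wedge h)+\mathbb E\int_0^{\zeta\wedge h}\frac{E(X_a,T-a)}{2(T-a)}\,da.$$
The first term is at most $56\Lambda D+\mathbb E\,S(X_h,T-h)$. The last expectation tends to $0$ as $h\uparrow T$, by dominated convergence.

Before time $\zeta$, estimate (12) applies. By the semigroup property, the second term is therefore at most
$$\int_0^T\frac2{t^2}\int_0^tb\,k(T+b)\,db\,dt\le2\int_0^Tk(T+b)\,db\le2D.$$
Thus $S(z,T)\le(2+56\Lambda)D$. Let $D\downarrow2E(z,2T)$. ∎

### 4.3. End of the proof

By (3) and (5), $\mu(B_\rho(x))\le2\omega\delta\rho^n$, where $\mu$ is the measure attached to $x$. With (7), this gives $\int H\,d\mu\le C_1\delta$. By (4) and (7),
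$$0\le\int\Big|\nabla_y\log H+\frac{\nabla_yd^2}{4t}\Big|^2H\,dy\le\mathcal I+\frac1{2t}\Big(\int H\,d\mu-2n\Big)+\frac n{2t}.$$
Hence $0\le2t\,\partial_tS\le C_1\delta$ at every $(x,t)$.

Fix $o\in M$ and put $F(t)=P_t[S(\cdot,t)](o)\ge0$. By (8), the functions $S$, $\partial_tS$ and $\Delta S$ are bounded on $M\times[1,\infty)$, and
$$2tF'(t)=P_t[4t\,\partial_tS-E](o)\le2C_1\delta-P_t[E(\cdot,t)](o).$$
Since $F\ge0$ and $\int^\infty dt/t=\infty$, there are arbitrarily large $t=2T$ with $P_t[E(\cdot,t)](o)\le3C_1\delta$.

For each such $T$, Markov's inequality and (7) provide a point $z$ with
$$E(z,2T)\le6C_1\delta,\qquad d(o,z)^2\le16nT.$$
Indeed, these two conditions fail with probability at most $\frac12$ and $\frac14$. As $\delta$ is small, Proposition 4 and (9) give $1-\Theta(z,T)\le C\delta$.

By Lemma 2, $D_z(R)\ge D_o(\sqrt T)$ for $R\ge(1+4\sqrt n)\sqrt T$. Therefore
$$1-\Theta(z,T)=(4\pi T)^{-n/2}\int_0^\infty D_z(R)\frac R{2T}e^{-R^2/4T}dR\ge c\,\frac{D_o(\sqrt T)}{\omega T^{n/2}}.$$
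Letting $T\to\infty$ gives $1-\theta\le C\delta$. ∎

## 5. A weighted isoperimetric inequality

**Proposition 5.** For every $s<n$ there is $C=C(n,s)$ such that, for all $x\in M$ and all nonnegative $u\in C_c^\infty(M)$,
$$\int d^{1-s}|\nabla u|\ge(n-s-C\eta)\int d^{-s}u.\tag{13}$$

*Proof.* We may assume $\theta\ge\frac12$. We use the isoperimetric inequality [Br, BK]: every bounded set of volume $v$ has perimeter at least
$$I(v)=n(\omega\theta)^{1/n}v^{(n-1)/n}.$$

Let $\Omega\neq\emptyset$ be bounded and open, with smooth boundary. With $B_t=B_t(x)$ and $V=V_x$, put
$$v(t)=\operatorname{vol}(\Omega\setminus B_t),\qquad a(t)=-v'(t),\qquad h(t)=(n-1)\int_t^\infty\frac{a(\rho)}\rho\,d\rho.$$
For $\rho>t$, the quantity $y(\rho)=V(t)+\int_t^\rho a$ is at most $\omega\rho^n$. So $I'(y(\rho))\ge(n-1)\theta^{1/n}/\rho$. Integrating,
$$I(V(t)+v(t))\ge I(V(t))+\theta^{1/n}h(t).\tag{14}$$

*The case $1\le s<n$.* Taking $t=0$ in (14) and using the coarea formula gives
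$$\int|\nabla u|\ge(n-1)\theta^{1/n}\int\frac ud.$$
This extends to compactly supported Lipschitz functions. Apply it to $u(d+\lambda)^{1-s}$ and let $\lambda\downarrow0$. We get (13) with the constant $(n-1)\theta^{1/n}-(s-1)\ge n-s-(n-1)\eta$.

*The case $s<1$.* Put $k=1-s>0$ and $b(t)=\mathcal H^{n-1}(\partial\Omega\setminus\overline B_t)$. Define
$$X=\int_{\partial\Omega}d^k=k\int_0^\infty t^{k-1}b\,dt,\qquad Y=\int_\Omega d^{k-1}=\int_0^\infty t^{k-1}a\,dt.$$
Note that $k\int_0^\infty t^{k-1}h\,dt=(n-1)Y$. By the coarea formula it suffices to prove $X\ge(n-1+k-C\eta)Y$. So we may assume $X\le(n-1+k)Y$.

For almost every $t$, the perimeter of $\Omega\cup B_t$ is at most $b+V'-a$, and that of $\Omega\setminus B_t$ is at most $b+a$. Also $V'\le n\omega t^{n-1}$ and $I(V)\ge n\omega\theta t^{n-1}$. The isoperimetric inequality and (14) give
$$b\ge a+\theta^{1/n}h-n\omega\eta\,t^{n-1},\tag{15}$$
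$$b\ge I(v)-a.\tag{16}$$
We will use (15) for small $t$ and (16) for large $t$.

Put $Z(R)=\int_R^\infty t^{k-1}I(v)\,dt$. By (16), $Z(0)\le CY$. Let $\lambda=\lambda(n,k)>0$ be small, and define $T>0$ by $v(T)=\lambda T^n$. Since $Z(0)\ge I(v(T))T^k/k$,
$$T^{n+k-1}\le C_\lambda Y.\tag{17}$$

For $t\ge T$ we have $v/t\le C\lambda^{1/n}I(v)$. Also $h\le(n-1)v/t$. For $R\ge T$ and small $\lambda$, integration by parts gives
$$\int_R^\infty t^{k-1}(2a+h)\,dt\le2R^{k-1}v(R)+C\int_R^\infty t^{k-2}v\,dt\le2R^{k-1}v(R)+\tfrac12Z(R).\tag{18}$$

We claim that $Z(R)\ge4R^{k-1}v(R)$ for some $R\in[T,2T]$. If not, then $Z>0$ on this interval, and
$$-Z'(R)=R^{k-1}I(v(R))\ge cR^{(k-1)/n}Z(R)^{(n-1)/n}.$$
Integrating gives $Z(T)\ge cT^{n+k-1}$, with $c$ independent of $\lambda$. For small $\lambda$ this contradicts $Z(T)<4\lambda T^{n+k-1}$.

For this $R$, (16) and (18) give $\int_R^\infty t^{k-1}b\ge\int_R^\infty t^{k-1}(a+h)$. Using (15) on $(0,R)$, we conclude that
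$$X\ge\big(k+(n-1)\theta^{1/n}\big)Y-C\eta\,T^{n+k-1}.$$
Now apply (17). ∎

**From (13) to (1).** Suppose that $\int d^{1-s}|\nabla u|\ge K\int d^{-s}u$ for all nonnegative test functions. Then $K(M,x)\ge K$.

Indeed, by approximation this inequality applies to $u=(|f|+\lambda)^r-\lambda^r$ for any admissible $f$. Letting $\lambda\downarrow0$ gives
$$K\int|f|^rd^{-s}\le r\int_{\{f\ne0\}}\frac{|\nabla f|}{d^{\alpha}}\,\frac{|f|^{r-1}}{d^{\beta/p'}}.$$
Hölder's inequality now gives (1).

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* Section 5 gives $\varepsilon(M)\le C\eta$.

For the lower bound put $\bar\varepsilon=\frac12\min\{1,\kappa\}$. If $\varepsilon(M)>\bar\varepsilon$, the bound is trivial because $\eta\le1$. Otherwise Proposition 3 gives (3) at every point, with $\delta=C\varepsilon(M)$. Theorem C then gives $\eta\le C\varepsilon(M)$.

Finally, a complete manifold with $\mathrm{Ric}\ge0$ and $1-\theta$ below a dimensional constant is diffeomorphic to $\mathbb R^n$ [CC, Theorem A.1.11]. ∎

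*Proof of Theorem B.* Part 1 is contained in Proposition 3.

For part 2 let $a=\varepsilon/(n-1)\in(0,1]$. Give $\mathbb R^n$ the metric $dt^2+h(t)^2g_{S^{n-1}}$, with $h(t)=t(1+t^2)^{-a/2}$. Then $0\le h'\le1$ and
$$h''=-at\,\big(3+(1-a)t^2\big)(1+t^2)^{-a/2-2}\le0.$$
So the sectional curvature is nonnegative. At the pole $x$ we have $V_x(R)\asymp R^{n-\varepsilon}$. Since $th'/h\ge1-a$,
$$\operatorname{div}(d^{1-s}\nabla d)\ge(n-s-\varepsilon)d^{-s}.$$
Integration by parts and the end of Section 5 give $\varepsilon(M,x)\le\varepsilon$.

The first claim of part 3 follows from part 1 and Lemma 1. For the second, on $\mathbb R^{n-1}\times S^1$ write $d^2=|y|^2+\ell^2$. Here $y\in\mathbb R^{n-1}$ is centred at the base point, and $\ell$ is the distance on the circle. The vector field $d^{-s}y$ has length at most $d^{1-s}$. For $s\ge0$ its divergence is
$$(n-1-s|y|^2/d^2)\,d^{-s}\ge(n-1-s)\,d^{-s}.$$
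As before, this gives $\varepsilon(\mathbb R^{n-1}\times S^1)\le1$, while $\theta=0$. ∎

## 7. Proof of Theorem D

Put $a=(n-2)/2$ and fix $x$. Since $n\ge3$, we may take $u=d^{-a}v$, with $v$ Lipschitz and compactly supported in $M\setminus\{x\}$. Put
$$\mathcal E=\int d^{2-n}|\nabla v|^2,\qquad \mathcal M=\int d^{-n}v^2=\int\frac{u^2}{d^2}.$$
Expanding $|\nabla u|^2$ and using (4) with $\varphi=v^2d^{-n}$ gives
$$\int|\nabla u|^2-a^2\mathcal M=\mathcal E-\frac a2\int v^2d^{-n}\,d\mu.\tag{19}$$

**Lower bound for the deficit.** We may assume $a^2-\mathsf H(M)\le a^2/4$. Take any $b\in(0,a/2]$ with $b^2\ge a^2-\mathsf H(M)$. Define $\Phi$ as in Section 3, now with $w(t)=b\min\{t,1/t\}^{2b}$.

Use $v=\min\{d/\rho,\rho/d\}^b$, as the limit of the admissible functions $(v-\lambda)_+$. Then $\mathcal E=b^2\mathcal M$ and $\mathcal M=n\omega\Phi(\rho)/b$. The left side of (19) is at least $-b^2\mathcal M$, so (5) gives
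$$N:=\int_{(0,\rho]}(\ell/\rho)^{2b}\,d\nu(\ell)\le\frac{2b}a\Phi(\rho).$$
Moreover,
$$\Phi(\rho)-j(\rho)\le\int_0^1bt^{2b-1}\big(j(\rho t)-j(\rho)\big)\,dt=\frac N2\le\frac{\Phi(\rho)}2.$$
So $\Phi\le2j\le2\vartheta$. By (2), $\vartheta-j\le N\le(4b/a)\vartheta$. This holds at every $x$, so Theorem C gives $\eta\le Cb$. Minimizing over $b$ proves the lower bound.

**Upper bound for the deficit.** We may assume that $\eta$ is small. Then every ball has volume comparable to the Euclidean one. Let $\Omega=\{1\le d<2\}$ and $\Omega'=\{\frac12<d<3\}$.

Let $y\in\Omega'$ and $\rho\le\frac12$. Inserting a cutoff in (4) gives $\mu(B_\rho(y))\le C\rho^{n-1}$, and (5) gives $\mu(B_\rho(y))\le C\eta$. Interpolating,
$$\mu(B_\rho(y))\le C\eta^{\lambda}\rho^{n-3/2},\qquad\lambda=\tfrac1{2(n-1)}.$$

For $y\in\Omega$ and $i\ge1$, let $m_i(y)$ be the mean of $v$ on $B_{2^{-i}}(y)$. Buser's Poincaré inequality [Bu] states that $\int_B|v-v_B|^2\le C\rho^2\int_B|\nabla v|^2$ on balls $B$ of radius $\rho$. It gives
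$$|m_{i+1}(y)-m_i(y)|^2\le C2^{i(n-2)}\int_{B_{2^{-i}}(y)}|\nabla v|^2.$$
By Fubini's theorem,
$$\|m_{i+1}-m_i\|_{L^2(\Omega,\mu)}^2\le C\eta^\lambda2^{-i/2}\int_{\Omega'}|\nabla v|^2.$$
Since $m_i\to v$ uniformly and $m_1^2\le C\int_{\Omega'}v^2$, summation gives the trace inequality
$$\int_\Omega v^2d\mu\le C\eta^\lambda\int_{\Omega'}|\nabla v|^2+C\nu([1,2))\int_{\Omega'}v^2.$$

Rescale this to each dyadic annulus and sum. Since $\nu$ has mass $\eta$,
$$\int v^2d^{-n}d\mu\le C\eta^\lambda\mathcal E+C\eta\sup_{t>0}\int_{S^{n-1}}v(\exp_xt\xi)^2J(\xi,t)\,d\xi.$$
Now $v$ vanishes near $x$, and $J$ is nonincreasing in $t$. Integrating along radial geodesics therefore bounds the supremum by
$$2\int|v||\nabla v|\,d^{1-n}\le2\sqrt{\mathcal E\mathcal M}.$$
For small $\eta$ we obtain
$$\frac a2\int v^2d^{-n}d\mu\le\tfrac12\mathcal E+C\eta\sqrt{\mathcal E\mathcal M}\le\mathcal E+C\eta^2\mathcal M.$$
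By (19), $\mathsf H(M)\ge a^2-C\eta^2$. ∎
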